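\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vol}{\operatorname{vol}}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Bowen--Margulis measure of hyperbolic buildings]{Bowen--Margulis measure of hyperbolic buildings, seen from one chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ledrappier and Lim that the Bowen--Margulis measure of a compact quotient of a regular hyperbolic building does not project to Liouville measure. We compute the projection over a single chamber and find that it is singular. Their strict lower bound for the volume entropy, in which we restore a missing dimensional constant, then follows from Jensen's inequality.
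\end{abstract}

\maketitle

\section{Introduction}

For a compact negatively curved manifold or polyhedral complex $X$, the \textit{volume entropy} is the number
\[ h_{\Vol}(X)=\lim_{r\to\infty}\frac{1}{r}\ln \Vol B(x,r), \]
where the balls are taken in the universal cover. For manifolds it is also the topological entropy of the geodesic flow (\cite{Man}), and it is realized by the Bowen--Margulis measure. Katok's entropy conjecture says that this measure is the Liouville measure only for locally symmetric metrics. It holds for surfaces (\cite{Kat}), and a proof in higher dimensions has recently been announced (\cite{OA}).

This paper concerns the same question for hyperbolic buildings, which are obtained by letting copies of $\Hyp$ branch along the walls of a reflection group (\cite{Bou}, \cite{GP}). Ledrappier and Lim (\cite{LL}) proved that the Bowen--Margulis measure of a regular hyperbolic building never projects to Liouville measure, and they deduced a strict lower bound for the volume entropy. They first express the entropy as a pressure by means of the relativized variational principle. They then code geodesics by cutting sequences, construct local stable manifolds for this coding, and derive a cohomological equation whose solution is H\"older continuous along stable and unstable leaves. A cross-ratio computation gives the contradiction.

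We show that all of this can be replaced by a computation inside one chamber. No coding, pressure or measure-theoretic entropy is needed, nor is the uniqueness of the measure of maximal entropy. Besides the definitions of the objects involved, we use three classical facts: Coornaert's growth estimate, Santal\'o's formula, and the ergodicity of the geodesic flow of a closed hyperbolic manifold.

\subsection{Statements of results}\label{sec:results}
Let $P\subset\Hyp$, $n\geq 2$, be a compact Coxeter polyhedron with interior $P^\circ$ and reflection group $W$. Let $\Delta$ be a regular building with chamber $P$: for each codimension one face $F$ of $P$, every panel of type $F$ lies in $q(F)+1<\infty$ chambers. We assume that $q(F)\geq 2$ for at least one $F$, which only excludes $\Delta=\Hyp$. Let $X=\G\bs\Delta$, where $\G$ is a discrete cocompact group of type-preserving automorphisms, and put $h=h_{\Vol}(X)$.

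The space $\cG(X)$ of geodesics of $X$ has a natural projection $\pi$ to $\cZ=W\bs T^1\Hyp$. We write $m_{BM}$ for the Bowen--Margulis probability measure on $\cG(X)$, and $m_L$ for the Liouville probability measure on $\cZ$. The set $T^1P^\circ$ embeds in $\cZ$ with full $m_L$-measure, so we also regard $m_L$ as a measure on $T^1P$.

We work in the ball model, with the origin $o$ in $P^\circ$, and $\lambda$ denotes Lebesgue measure on $\Sph=\partial\Hyp$. A unit vector is described by the endpoints $\xi,\eta\in\Sph$ of its geodesic and an arclength parameter $t$. In these coordinates Liouville measure is a constant multiple of
\begin{equation}\label{eq:liouville}
|\xi-\eta|^{-2(n-1)}\,d\lambda(\xi)\,d\lambda(\eta)\,dt
\end{equation}
(see \cite{Su1}). Our starting point is that, over $P^\circ$, the projection of $m_{BM}$ has the same shape with a different exponent.

\begin{prop}\label{prop:chamber}
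There is a finite measure $\nu$ on $\Sph$ such that, on $T^1P^\circ$, the measure $\pi_*m_{BM}$ is a positive constant multiple of
\begin{equation}\label{eq:projection}
|\xi-\eta|^{-2h}\,d\nu(\xi)\,d\nu(\eta)\,dt .
\end{equation}
\end{prop}

If \eqref{eq:liouville} and \eqref{eq:projection} were proportional, then $|\xi-\eta|^{2(h-n+1)}$ would be of the form $f(\xi)f(\eta)$ on an open set. This is impossible because $h>n-1$. Pushing this observation slightly further gives the whole theorem. Let $\mathbb{B}^{n-1}$ be the unit ball of $\R^{n-1}$, and put
\[ \kappa=\frac{\Vol(\mathbb{B}^{n-1})}{\Vol(\Sph)}\cdot\frac{1}{\Vol(P)}\sum_F \ln q(F)\,\Vol(F)\;>\;0, \]
where $F$ runs over the codimension one faces of $P$.

\begin{theo}\label{th:main}
Let $X$ be a compact quotient of a regular hyperbolic building, as above.
\begin{enumerate}
\item The measures $\pi_*m_{BM}$ and $m_L$ are mutually singular. In particular, they are different.
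\item The volume entropy satisfies $h_{\Vol}(X)>(n-1)+\kappa$.
\end{enumerate}
\end{theo}

\noindent\textit{Remark.} This is Theorem 1.4 of \cite{LL}, with one correction. (We refer throughout to the arXiv version.) The inequality is printed there without the factor $\Vol(\mathbb{B}^{n-1})/\Vol(\Sph)$. The argument of \cite{LL} bounds $h-(n-1)$ below by the Liouville average of a function denoted there by $\ln q/l$, and that average is $\kappa$. The factor is lost when the Liouville measure is normalized, between Proposition 1.2 and Corollary 1.3 of that paper. Without it the inequality is false, as we check in Section~\ref{sec:example}.

\medskip
Several ideas below are borrowed. Counting preimages under a retraction, pushing Patterson--Sullivan measures to an apartment, and using Santal\'o's formula all come from \cite{LL}. Making a density on pairs of boundary points constant by ergodicity, and then cancelling its factors in a cross-ratio, is Sullivan's rigidity argument (\cite{Su2}; see also \cite{HP}, \cite{Fur}). The principle that equality in an entropy inequality forces absolute continuity is familiar for random walks (\cite{BHM}) and for pairs of metrics on a hyperbolic group (\cite{CT}). We use none of the theorems of these papers. What we add is Proposition~\ref{prop:chamber}, which makes the obstruction local, and a direct passage from (1) to (2).

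Section~\ref{s:prelim} fixes notation for retractions and for the Bowen--Margulis measure. Proposition~\ref{prop:chamber} is proved in Section~\ref{s:projection}, and Theorem~\ref{th:main} in Section~\ref{s:liouville}.

\section{Preliminaries}\label{s:prelim}

\subsection{Buildings}\label{sec:buildings}
We refer to \cite{GP} for hyperbolic buildings and to \cite{BH} for CAT$(-1)$ spaces. The building $\Delta$ is a proper CAT$(-1)$ space, with compactification $\overline\Delta=\Delta\cup\partial\Delta$. In particular, local geodesics are geodesics, and a geodesic is determined by its endpoints. Any two chambers lie in an apartment, which is a convex copy of $\Hyp$ tiled by $W$.

Let $\cG(\Delta)$ be the space of unit speed geodesics $\g:\R\to\Delta$, and let $\cG(X)=\G\bs\cG(\Delta)$. Every segment of $\g$ lies in an apartment. Identifying this apartment with $\Hyp$ by a type-preserving isometry, we obtain from $\dot\g(0)$ a well-defined point $\pi(\g)\in\cZ$. The map $\pi$ descends to $\cG(X)$ and commutes with the geodesic flows. We denote the flow on $\cZ$ by $\phi_t$. It is ergodic for $m_L$ by Hopf's theorem (\cite{Ho}), since a closed hyperbolic manifold finitely covers $W\bs\Hyp$.

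For a chamber $C$, the \textit{retraction} $\rho=\rho_C:\Delta\to\Hyp$ is the type-preserving map which sends $C$ to $P$ and is an isometry on each apartment containing $C$. Thus \textit{$\rho$ maps every geodesic segment or ray issuing from a point of $C$ isometrically onto a geodesic segment or ray}. Let $o_C\in C$ be the point sent to $o$. For $y\neq o_C$ we have $\rho(y)=\tanh(d(o_C,y)/2)\,u(y)$, where $u(y)\in\Sph$ is the initial direction of $[o_C,y]$. This formula extends $\rho$ to a continuous map from $\overline\Delta$ to the closed ball.

For $v\in T^1\Hyp$, let $\g_v$ be the geodesic with initial vector $v$.

\begin{lem}\label{lem:count}
Let $v\in T^1P^\circ$ and $t>0$. Suppose that $\g_v([0,t])$ avoids the codimension two faces of the tiling and ends in an open chamber. If it crosses panels of types $F_1,\dots,F_k$, then $\g_v(t)$ has exactly $q(F_1)\cdots q(F_k)$ preimages under $\rho_C$.
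\end{lem}

\begin{proof}
Regard $v$ as a vector tangent to $C$. The preimages of $\g_v(t)$ are the endpoints of the geodesic segments of $\Delta$ with initial vector $v$ and length $t$, and distinct segments have distinct endpoints. Such a segment branches only when it reaches a panel. At a panel of type $F$ it has exactly one continuation into each of the $q(F)$ other chambers.
\end{proof}

It follows that, for almost every $y\in\Hyp$, the number $N(y)=\#\rho_C^{-1}(y)$ does not depend on $C$. Since $\rho_C$ is an isometry on each chamber,
\begin{equation}\label{eq:volume}
(\rho_C)_*\Vol=N(y)\,dy\qquad\text{for every chamber } C,
\end{equation}
where $dy$ is hyperbolic volume.

\subsection{Volume entropy and Bowen--Margulis measure}\label{sec:BM}
For a non-elementary discrete cocompact group of isometries of a proper geodesic Gromov hyperbolic space, the number of orbit points in a ball of large radius $r$ lies between two positive multiples of $e^{hr}$, where $h$ is the growth rate (\cite{Co}, Th\'eor\`eme 7.2). Hence there is $c\geq1$ such that
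\begin{equation}\label{eq:growth}
c^{-1}e^{hr}\leq \Vol B(x,r)\leq c\,e^{hr}\qquad(x\in\Delta,\ r\geq1).
\end{equation}

For $x,x'\in\Delta$, the function $y\mapsto\beta_y(x,x')=d(x,y)-d(x',y)$ extends continuously to $\overline\Delta$. The \textit{Patterson--Sullivan measures} form the family $(\mu_x)_{x\in\Delta}$ of finite nonzero measures on $\partial\Delta$, unique up to a common factor, such that
\begin{equation}\label{eq:PS}
g_*\mu_x=\mu_{gx}\quad(g\in\G),\qquad \frac{d\mu_x}{d\mu_{x'}}(\xi)=e^{-h\beta_\xi(x,x')}.
\end{equation}
The Gromov product of the endpoints $\xi,\eta$ of a geodesic $\g$ is given by
\begin{equation}\label{eq:gromov}
2(\xi|\eta)_x=\lim_{t\to\infty}\big(d(x,\g(-t))+d(x,\g(t))-2t\big).
\end{equation}
In the ball model of $\Hyp$ one has $e^{-(\xi|\eta)_o}=|\xi-\eta|/2$. Sullivan's formula
\begin{equation}\label{eq:BM}
d\widetilde m=e^{2h(\xi|\eta)_x}\,d\mu_x(\xi)\,d\mu_x(\eta)\,dt
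\end{equation}
defines a measure on $\cG(\Delta)$ which is independent of $x$ and invariant under $\G$ and under the geodesic flow. The \textit{Bowen--Margulis measure} $m_{BM}$ is the induced measure on $\cG(X)$, normalized to have mass one. See \cite{Ro}, Chapter 1, for these facts.

\section{A description of the projected measure}\label{s:projection}

In this section we prove Proposition~\ref{prop:chamber}. We first check that all chambers see the same measure at infinity. For this we run Patterson's construction (\cite{Pat}) with the volume in place of an orbit, as in \cite{BCG}. For $0<\e\leq1$, define a measure on $\Hyp$ by
\[ d\nu_\e(y)=\e\,e^{-(h+\e)d(o,y)}N(y)\,dy . \]

\begin{lem}\label{lem:nu}
The masses of the measures $\nu_\e$ are bounded. Along some sequence $\e_k\to0$, they converge weakly on the closed ball to a measure $\nu$ carried by $\Sph$. For a suitable normalization of $(\mu_x)$, we have $(\rho_C)_*\mu_{o_C}=\nu$ for every chamber $C$.
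\end{lem}

\begin{proof}
For $x\in\Delta$, consider the measure $\mu_{x,\e}=\e\,e^{-(h+\e)d(x,\cdot)}\Vol$ on $\Delta$. Its mass is
\[ \e(h+\e)\int_0^\infty e^{-(h+\e)r}\Vol B(x,r)\,dr, \]
which stays between two positive constants by \eqref{eq:growth}. Fix $x'$, and choose $\e_k\to0$ such that $\mu_{x',\e_k}$ converges weakly on $\overline\Delta$. The limit is nonzero, and it is carried by $\partial\Delta$ because the mass of each ball tends to zero. The density of $\mu_{x,\e}$ with respect to $\mu_{x',\e}$ is $e^{-(h+\e)\beta_y(x,x')}$, which is continuous in $y\in\overline\Delta$ and converges uniformly as $\e\to0$. So $\mu_{x,\e_k}$ converges for every $x$, and the limits satisfy \eqref{eq:PS}. They are therefore the Patterson--Sullivan measures.

Since $\rho_C$ preserves the distance to $o_C$, formula \eqref{eq:volume} gives $(\rho_C)_*\mu_{o_C,\e}=\nu_\e$ for every $C$. As $\rho_C$ is continuous on $\overline\Delta$, we may pass to the limit.
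\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chamber}]
Fix a chamber $C$ and write $\rho=\rho_C$. Let $x$ be a point of the open chamber $C^\circ$, and let $\xi,\eta\in\partial\Delta$. The geodesic from $\xi$ to $\eta$ passes through $x$ if and only if the rays from $x$ to $\xi$ and to $\eta$ start in opposite directions. Now $\rho$ is an isometry near $x$, and it maps these rays to the rays from $\rho x$ to $\rho\xi$ and to $\rho\eta$. Hence
\[ x \text{ lies on the geodesic } (\xi,\eta)\iff \rho x \text{ lies on the geodesic } (\rho\xi,\rho\eta). \]
When this happens, $\rho$ maps the first geodesic isometrically onto the second. It also preserves the distance to $o_C$, so \eqref{eq:gromov} gives
\[ e^{2h(\xi|\eta)_{o_C}}=e^{2h(\rho\xi|\rho\eta)_o}=4^h\,|\rho\xi-\rho\eta|^{-2h}. \]
Use the base point $o_C$ in \eqref{eq:BM}. By the last two displays and Lemma~\ref{lem:nu}, the image under $\pi$ of the restriction of $\widetilde m$ to $\{\g:\g(0)\in C^\circ\}$ is $4^h$ times the restriction of \eqref{eq:projection} to $T^1P^\circ$. In particular, this image does not depend on $C$.

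Up to normalization, the restriction of $\pi_*m_{BM}$ to $T^1P^\circ$ is the sum of these images over representatives $C$ of the finitely many $\G$-orbits of chambers, each divided by the order of the stabilizer of $C$. The proposition follows.
\end{proof}

\section{Liouville measure and the strict lower bound}\label{s:liouville}

In this section we prove Theorem~\ref{th:main}. Put $a=h-(n-1)$. We first show that $a\geq\kappa$, so that $a>0$. This gives the singularity, which in turn makes the inequality strict.

\subsection{A first lower bound}\label{sec:weak}

\begin{lem}\label{lem:santalo}
For every $t>0$, we have $\displaystyle\int_{T^1P}\ln N(\g_v(t))\,dm_L(v)=\kappa t$.
\end{lem}

\begin{proof}
Let $\Sigma_F\subset\cZ$ be the set of unit vectors $u$ based in the interior of the face $F$ and pointing into $P$. Let $du$ be the product of the volume of $F$ and the spherical measure, and let $\theta$ be the angle between $u$ and the inward normal. The geodesic $\g_v$ crosses the interior of a panel of type $F$ at time $r$ exactly when $v=\phi_{-r}u$ with $u\in\Sigma_F$. By Santal\'o's formula (\cite{San}, Chapter 19), the map $(u,r)\mapsto\phi_{-r}u$ pulls $m_L$ back to $\cos\theta\,du\,dr/(\Vol(\Sph)\Vol(P))$. So the mean number of crossings of type $F$ during $[0,t]$ is
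\[ \frac{t}{\Vol(\Sph)\Vol(P)}\int_{\Sigma_F}\cos\theta\,du=t\,\frac{\Vol(\mathbb{B}^{n-1})\Vol(F)}{\Vol(\Sph)\Vol(P)}. \]
Here we used that $\cos\theta$ is the Jacobian of the orthogonal projection of a hemisphere onto $\mathbb{B}^{n-1}$. Multiply by $\ln q(F)$, sum over $F$, and apply Lemma~\ref{lem:count}, whose hypotheses hold for almost every $v$.
\end{proof}

On $T^1P\times(0,\infty)$, consider the probability measures and the function
\[ d\omega_\e=dm_L(v)\,\e e^{-\e t}dt,\qquad G(v,t)=e^{-ht}(2\sinh t)^{n-1}N(\g_v(t)). \]
Let $B$ be a Borel subset of the closed ball. Using polar coordinates around each $x\in P$, and then $d(x,y)\geq d(o,y)-\operatorname{diam}P$, we get
\begin{equation}\label{eq:polar}
\begin{split}
\int_{\{\g_v(t)\in B\}}G\,d\omega_\e
&=\frac{2^{n-1}}{\Vol(\Sph)\Vol(P)}\int_P\int_{B\cap\Hyp}\e\,e^{-(h+\e)d(x,y)}N(y)\,dy\,dx\\
&\leq A\,\nu_\e(B),
\end{split}
\end{equation}
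where $A$ depends neither on $B$ nor on $\e\in(0,1]$. In particular, by Lemma~\ref{lem:nu}, there is a constant $M$ such that $\int G\,d\omega_\e\leq M$ for all these $\e$.

On the other hand,
\[ \ln G(v,t)=\ln N(\g_v(t))-at+(n-1)\ln(1-e^{-2t}). \]
All three terms are $\omega_\e$-integrable. We have $\int t\,d\omega_\e=1/\e$ and $\int_0^\infty\ln(1-e^{-2t})\,dt=-\pi^2/12>-1$, so Lemma~\ref{lem:santalo} yields
\begin{equation}\label{eq:key}
\frac{\kappa-a}{\e}\;\leq\;(n-1)+\int\ln G\,d\omega_\e .
\end{equation}
Since $\ln G\leq G$, the right side is at most $n-1+M$. Letting $\e\to0$, we conclude that $a\geq\kappa>0$.

\subsection{Proof of the singularity}\label{sec:singular}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(1)]
Both $\pi_*m_{BM}$ and $m_L$ are invariant under $\phi_t$. Hence so is the part of $\pi_*m_{BM}$ which is absolutely continuous with respect to $m_L$. By ergodicity this part has constant density, and we must show that the constant is zero.

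Let $f\,d\lambda$ be the absolutely continuous part of $\nu$. That of $\nu\otimes\nu$ then has density $f(\xi)f(\eta)$. Choose disjoint nonempty open sets $U,V\subset\Sph$ such that every geodesic from $U$ to $V$ meets $P^\circ$; small neighborhoods of two antipodal points will do. Comparing \eqref{eq:projection} with \eqref{eq:liouville}, we find
\begin{equation}\label{eq:product}
f(\xi)f(\eta)=b\,|\xi-\eta|^{2a}\qquad\text{for $\lambda\otimes\lambda$-almost every }(\xi,\eta)\in U\times V,
\end{equation}
where $b$ is a positive multiple of the constant density.

Suppose that $b>0$. We can evaluate $f(\xi)f(\xi')f(\eta)f(\eta')$ in two ways by \eqref{eq:product}. Since $a>0$, this gives
\[ |\xi-\eta|^2\,|\xi'-\eta'|^2=|\xi-\eta'|^2\,|\xi'-\eta|^2 \]
for almost every $(\xi,\xi',\eta,\eta')\in U^2\times V^2$. Both sides are real analytic on the connected manifold $(\Sph)^4$, so they agree everywhere. This is absurd when $\xi=\eta\neq\xi'=\eta'$. Therefore $b=0$.
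\end{proof}

\subsection{Proof of the strict inequality}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(2)]
Since $b=0$ in \eqref{eq:product}, the function $f$ vanishes on a set of positive Lebesgue measure. Remove from it a $\lambda$-null set carrying the singular part of $\nu$. What remains contains a compact set $K$ with $\lambda(K)>0$ and $\nu(K)=0$. Put
\begin{align*}
E&=\{(v,t)\in T^1P\times(0,\infty):\ \g_v(\infty)\in K\},\\
\widehat K&=\{\g_v(t):\ v\in T^1P,\ \g_v(\infty)\in K,\ 0\leq t\leq\infty\}.
\end{align*}
The number $p=\omega_\e(E)$ does not depend on $\e$, and it is positive because $\lambda(K)>0$. The set $\widehat K$ is compact in the closed ball and meets $\Sph$ in $K$. By weak convergence,
\[ \limsup_{k\to\infty}\nu_{\e_k}(\widehat K)\leq\nu(\widehat K)=\nu(K)=0. \]
So $\int_EG\,d\omega_{\e_k}\to0$, by \eqref{eq:polar}. Apply Jensen's inequality on $E$, and $\ln G\leq G$ on its complement:
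\[ \int\ln G\,d\omega_{\e_k}\;\leq\;p\,\ln\Big(\frac1p\int_EG\,d\omega_{\e_k}\Big)+M\;\longrightarrow\;-\infty . \]
The right side of \eqref{eq:key} is therefore negative for $\e=\e_k$ and $k$ large. Hence $\kappa<a$, that is, $h>(n-1)+\kappa$.
\end{proof}

\subsection{The dimensional constant}\label{sec:example}
It remains to justify the remark after Theorem~\ref{th:main}; this plays no part in the proof. Let $P$ be the regular right-angled pentagon, and let $\Delta$ be Bourdon's building with chamber $P$ and constant thickness $q+1\geq3$. It has compact quotients (\cite{Bou}). The area of $P$ is $\pi/2$, and its side length $\ell$ satisfies $\cosh\ell=(1+\sqrt5)/2$, so $\ell>1$. Without the factor $\Vol(\mathbb{B}^1)/\Vol(\mathbb{S}^1)=1/\pi$, the lower bound would read
\[ h>1+\frac{10\,\ell}{\pi}\ln q>1+3\ln q . \]

Let $H$ be a wall of the tiling of $\mathbb{H}^2$. In a pentagon with a side on $H$, the two adjacent sides are perpendicular to $H$, and the two remaining sides are at distance $\ell$ from $H$. So these pentagons cover the open $\ell$-neighborhood of $H$, and every other wall entering this neighborhood is perpendicular to $H$. No three lines of $\mathbb{H}^2$ are pairwise perpendicular, so a segment of length at most $1$ meets at most two walls. By Lemma~\ref{lem:count}, $N(y)\leq q^{2d(o,y)+2}$ almost everywhere. Then \eqref{eq:volume} gives $h\leq1+2\ln q$, so the factor cannot be omitted.

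\end{document}
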